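\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
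\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[Ulrich bundles and products of curves]{Ulrich bundles on surfaces\\ dominated by a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14H60, 14J26, 14J29}
\keywords{Ulrich bundle, product of curves, theta function, Frobenius direct image.}

\begin{document}

\begin{abstract}
We prove that a complex projective surface which is rationally dominated by a product of two curves supports an Ulrich sheaf in every projective embedding. The existence problem of Eisenbud and Schreyer, which has a negative answer for complex surfaces in general, therefore has a positive answer for all birational models of ruled surfaces, isotrivial fibrations, product-quotient surfaces, symmetric squares of curves and Fermat surfaces. The proof uses theta functions for systems of vector bundles on a curve to construct a complex with two acyclic twists on a blown-up product in positive characteristic. The complex is arranged so that its direct image under Frobenius lifts to characteristic zero.
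\end{abstract}

\maketitle

\section{Introduction}
Consider an integral complex projective surface $X\subseteq\bP^N$ with hyperplane class $h$. A coherent sheaf $\cF$ with support $X$ is called an {\sl Ulrich sheaf} when
$$
H^i\big(X,\cF(-h)\big)=H^i\big(X,\cF(-2h)\big)=0\qquad\text{for all }i.
$$
If $X$ is smooth, such a sheaf is a vector bundle. An Ulrich sheaf expresses a power of the Cayley--Chow form of $X$ as a linear determinant, and this led D.~Eisenbud and F.-O.~Schreyer to ask in \cite{ES03} whether every embedded variety supports one. See \cite{Bea} for an introduction.

\medskip

On a smooth surface, Ulrich bundles exist for all large multiples of a given polarization, by I.~Coskun and J.~Huizenga \cite{CH}. For the polarization itself the answer can be negative. C.~Anghel \cite{An1}, developing an idea of A.~Beauville, showed that an Ulrich bundle forces $h^2\ge K_X^2-8\chi(\cO_X)$, and found surfaces violating this inequality. In positive characteristic, on the other hand, J.~Pine \cite{Pi} proved that every smooth polarized surface has an Ulrich bundle. The problem is now to understand which complex surfaces have Ulrich sheaves in all their embeddings.

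Abelian surfaces \cite{Bea2} and K3 surfaces \cite{Fae} have this property. For geometrically ruled surfaces, M.~Aprodu, G.~Casnati, L.~Costa, R.M.~Mir\'o-Roig and M.~Teixidor i Bigas \cite{ACCMT}, continuing \cite{ACM}, pushed the Ulrich conditions down to the base curve, where they become conditions on theta divisors. They obtained Ulrich line bundles on sufficiently general ruled surfaces when parity allows. They also constructed Ulrich bundles of rank two under numerical hypotheses on $h$. For surfaces of general type the classical constructions require a special embedding, for instance as a complete intersection \cite{HUB} or as a Segre product of two curves \cite{ES03}.

A ruled surface is a birational model of $C\times\bP^1$, so we are led to the following question.

\begin{question}
\label{q0}
Let $C$ and $D$ be curves of arbitrary genera.
\begin{itemize}
\item[(a)] Does every projective model of $C\times D$ support an Ulrich sheaf, whatever the embedding?
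\item[(b)] Does the same hold for the surfaces dominated by $C\times D$?
\end{itemize}
\end{question}

We say that $X$ is {\sl dominated by a product of curves} if there is a dominant rational map $C\times D\dashrightarrow X$. Our main result answers both parts of Question \ref{q0} (see Theorem \ref{tUlrich}).

\medbreak
\noindent{\bf Theorem A.}
{\it Let $X\subseteq\bP^N$ be an integral complex projective surface which is dominated by a product of curves. Then $X$ supports an Ulrich sheaf. In particular, a smooth surface dominated by a product of curves has an Ulrich bundle with respect to every very ample line bundle.}
\medbreak

The hypothesis concerns only the function field of $X$. It holds for
\begin{enumerate}
\item rational and birationally ruled surfaces;
\item abelian, Kummer and bielliptic surfaces;
\item surfaces with an isotrivial fibration, such as the product-quotient surfaces of \cite{BCGP};
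\item symmetric squares of curves;
\item Fermat surfaces of any degree \cite{SK}, and hence Delsarte surfaces;
\end{enumerate}
and for every surface, smooth or singular, dominated by one of these. We know of no earlier example of a birational class of complex surfaces of general type all of whose projective models support Ulrich sheaves. Not every surface is dominated by a product of curves (the first example is due to J.-P.~Serre, see \cite{Sch}), and by \cite{An1} the hypothesis of Theorem A cannot simply be dropped. The sheaves we obtain have very large rank, and we make no claim about the minimal one.

Theorem A follows from a statement which needs no ampleness (see Theorem \ref{tComplex}). A complex of sheaves is called {\sl acyclic} here if all its hypercohomology groups vanish.

\medbreak
\noindent{\bf Theorem B.}
{\it Let $X$ be a smooth complex projective surface dominated by a product of curves, and let $h$ be a nef and big divisor on $X$. Then there is a bounded complex $\cK$ of coherent sheaves on $X$ such that $\cH^0(\cK)$ has positive rank and both $\cK$ and $\cK(-h)$ are acyclic.}
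\medbreak

In characteristic $p$, the Frobenius direct image of an Ulrich bundle for $p^eh$ is an Ulrich bundle for $h$. This is the method of \cite{Pi}, and Anghel's examples show that its output does not lift to characteristic zero in general. Our starting point is that vector bundles on a curve do lift, together with their elementary transformations. On a blow-up of $C\times D$ we can therefore lift Frobenius direct images of complexes whose differentials involve only constants and the equations of fibres of the two projections. The main task is to find a complex of this very restricted shape with two prescribed acyclic twists.

Following the principle of \cite{ACCMT}, we turn this task into a non-vanishing problem for theta functions on $C$. Section \ref{sTheta} reduces the non-vanishing to a semistability condition, which is verified in Section \ref{sComplex}. The lifting is carried out in Section \ref{sLift}, and the theorems are proved in Section \ref{sUlrich}.

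\medbreak
{\bf Notation:}
In Sections \ref{sTheta} and \ref{sComplex}, $k$ is an algebraically closed field of any characteristic. The letters $C$ and $D$ denote smooth connected projective curves of genera $g_C,g_D\ge1$, with base points $x_0$ and $y_0$. If $f\colon Y\to C\times D$ is a composition of blow-ups of points, then $\pi\colon Y\to C$ and $\varpi\colon Y\to D$ are the projections. We put $F_x:=\pi^*x$, $G_y:=\varpi^*y$, $F:=F_{x_0}$ and $G:=G_{y_0}$. A divisor is {\sl exceptional} if $f$ contracts its support. For a divisor $N$ we abbreviate $H^i\big(Y,\cO_Y(N)\big)$ to $H^i(N)$, and similarly for $h^i$ and $\chi$.

\section{Theta functions for systems of bundles on a curve}
\label{sTheta}
By a theorem of G.~Faltings \cite{Fal}, a semistable bundle on a curve becomes acyclic after tensoring with a suitable vector bundle. In this section we prove a variant for several bundles linked by linear maps. The idea of obtaining theta functions from semi-invariants of quivers goes back to \cite{AK}.

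We use the following combination of King's criterion \cite{Ki} with the fact that semi-invariants of quivers are spanned by determinants. The latter is proved in arbitrary characteristic in \cite{DW} and \cite{DZ}, and in characteristic zero also in \cite{SV}.

\begin{theorem}
\label{tKing}
Let $\varphi_{ab}\colon P_a\to Q_b$ be linear maps between two finite families of finite dimensional $k$-vector spaces. Let $\theta_a,\theta_b$ be positive integers with $\sum_a\theta_a\dim P_a=\sum_b\theta_b\dim Q_b$. Assume that
$$
\sum_a\theta_a\dim U_a\le\sum_b\theta_b\dim\Big(\sum_a\varphi_{ab}(U_a)\Big)
$$
for all subspaces $U_a\subseteq P_a$. Then there are an integer $d\ge1$ and matrices $\alpha_{ab}$ for which
$$
(\varphi_{ab}\otimes\alpha_{ab})\colon\bigoplus_aP_a\otimes k^{\theta_ad}\longrightarrow\bigoplus_bQ_b\otimes k^{\theta_bd}
$$
is bijective.
\end{theorem}

Fix $m\ge1$. From now on $I$ ranges over the subsets of $\{1,\dots,2m+1\}$ with $m$ elements, and $J$ over those with $m+1$ elements. There are $\nu:=\binom{2m+1}{m}$ subsets of each kind. The bipartite graph given by the inclusions $I\subset J$ is connected.

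\begin{definition}
A {\sl system} on $C$ consists of vector bundles $\cV_I,\cV_J$, with generic fibres $V_I,V_J$, and $k(C)$-linear maps $u_{IJ}\colon V_I\to V_J$ for $I\subset J$. A {\sl subsystem} $A$ is a family of subspaces $A_I\subseteq V_I$, $A_J\subseteq V_J$ with $u_{IJ}(A_I)\subseteq A_J$. We write $\cA_I,\cA_J$ for the subbundles with these generic fibres, and we set
$$
\tau(A):=\sum_J\dim A_J-\sum_I\dim A_I.
$$
For an integer $n>0$, the system is {\sl $n$-semistable} if
$$
\sum_I\chi(\cA_I)\le n\,\tau(A)
$$
for every subsystem $A$, with equality when $A$ is the whole system.
\end{definition}

This property survives extensions of the algebraically closed ground field, because a subsystem can be specialized keeping its ranks and degrees.

The next remark is the usual argument for the uniqueness of a maximal destabilizing subobject.

\begin{lemma}
\label{lLargest}
Consider a set of tuples of subspaces of given finite dimensional vector spaces, closed under sums and intersections. Let $\delta$ be an integer valued function on it which is bounded above and {\sl supermodular}, that is,
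$$
\delta(A+A')+\delta(A\cap A')\ge\delta(A)+\delta(A').
$$
Then there is a largest tuple at which $\delta$ attains its maximum. It is fixed by every automorphism of the ordered set which preserves $\delta$.
\end{lemma}
\begin{proof}
The sum of two maximizers is a maximizer.
\end{proof}

Given a system, positive integers $r,d$ and $s>n$, and general points $x_1,\dots,x_r\in C$, choose matrices
$$
\alpha_{j,I,J}\in\Hom(k^{rd},k^{nd}),\qquad\beta_{j,I}\in\Hom(k^{rd},k^{(s-n)d})
$$
for $1\le j\le r$ and $I\subset J$. Tensor $\beta_{j,I}$ with the evaluation at $x_j$, and $\alpha_{j,I,J}$ with the evaluation at $x_j$ followed by $u_{IJ}$. This gives a linear map
\begin{equation}
\label{Phi}
\begin{aligned}
\Phi\colon\bigoplus_IH^0\big(C,&\cV_I(sx_0)\big)\otimes k^{rd}\longrightarrow\\
&\bigoplus_{j=1}^r\Big(\bigoplus_J\cV_J\vert_{x_j}\otimes k^{nd}\oplus\bigoplus_I\cV_I\vert_{x_j}\otimes k^{(s-n)d}\Big).
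\end{aligned}
\end{equation}
Its determinant is the theta function we need.

\begin{proposition}
\label{pTheta}
Assume that the system is $n$-semistable. Let $s$ be sufficiently large, then $r$ sufficiently large, and then $d$ sufficiently divisible. Then $\Phi$ is bijective for a general choice of the points and the matrices.
\end{proposition}
\begin{proof}
Take $s\ge n+2g_C$ such that $H^1\big(C,\cV_I(sx_0)\big)=0$ for all $I$. The equality in the definition of semistability says that the two sides of \eqref{Phi} have the same dimension. Bijectivity is an open condition on an irreducible parameter space, and it passes from $d$ to its multiples by taking direct sums. So it suffices to find one bijective $\Phi$ over an extension of $k$.

Let $\Omega$ be an algebraic closure of $k(C^r)$ and let $x_1,\dots,x_r\in C(\Omega)$ be the tautological points. We work over $\Omega$. For subspaces $U_I\subseteq H^0\big(C,\cV_I(sx_0)\big)$, denote by $U_I(x)$ the image of $U_I$ in $\cV_I\vert_x$, and put $U_J(x):=\sum_{I\subset J}u_{IJ}(U_I(x))$. By Theorem \ref{tKing} we have to prove that
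$$
\delta(U):=r\sum_I\dim U_I-\sum_{j=1}^r\Big(n\sum_J\dim U_J(x_j)+(s-n)\sum_I\dim U_I(x_j)\Big)
$$
is never positive. This function is supermodular. Let $U$ be its largest maximizer. Every permutation of the $x_j$ is induced by a $k$-automorphism of $\Omega$. Hence, by Lemma \ref{lLargest}, $\dim U_S(x_j)$ is independent of $j$ for each index $S=I$ or $J$.

Let $A$ be the subsystem generated by $U$. Fix a divisor $\mathfrak a$ on $C$, defined over $k$, such that all the maps $\cV_I(sx_0)\to\cV_S(\mathfrak a)$ for $I\subseteq S$ are regular. The subsheaf of $\cA_S(\mathfrak a)$ generated by $U$ has non-negative degree. Its colength is therefore at most the largest degree of a subsheaf of $\cV_S(\mathfrak a)$, which depends neither on $r$ nor on $U$. If $r$ exceeds these numbers, then $\dim U_S(x_j)=\dim A_S$ for some $j$, and hence for all $j$.

Let $\cA'_I(sx_0)$ be the part of the Harder--Narasimhan filtration of $\cA_I(sx_0)$ with slopes greater than $2g_C-2$. It has no $H^1$. The quotient has at most $2g_C$ times its rank independent sections, since it has none after twisting by $-2g_Cx_0$. As $2g_C\le s-n$, we get
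$$
\dim U_I\le\chi(\cA'_I)+s\rk\cA'_I+(s-n)(\rk\cA_I-\rk\cA'_I).
$$
Sum over $I$ and apply semistability to the subsystem $(A'_I,A_J)$. The result is
$$
\sum_I\dim U_I\le n\sum_J\dim A_J+(s-n)\sum_I\dim A_I,
$$
that is, $\delta(U)\le0$.
\end{proof}

\section{Acyclic complexes on blown-up products}
\label{sComplex}
In this section $f\colon Y\to C\times D$ is a composition of blow-ups of points over $k$. We shall construct a two-term complex on $Y$ with two prescribed acyclic twists.

The twists will be large multiples of a nef and big divisor, up to a bounded correction. They may have non-zero $H^1$, because of the curves on which that divisor has degree zero. The following definition records the positivity that remains.

\begin{definition}
\label{dAdmissible}
A divisor $N$ on $Y$ with $n:=\chi(N)>0$ is {\sl admissible} if there are an effective divisor $Z$, possibly zero, and an integer $0\le c\le n$ such that the following hold for every $P\in\pi^*\Pic^0(C)+\varpi^*\Pic^0(D)$.
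\begin{itemize}
\item[(a)] $h^1(N+P)\le c$.
\item[(b)] $N-Z+P$ is globally generated and $h^1(N-Z-cF+P)=0$. Moreover $(N-Z)F\ge2g_D$ and $(N-Z)G\ge2g_C$.
\item[(c)] $\chi(N-B)\le n$ for every divisor $B$ with $0\le B\le Z$.
\end{itemize}
\end{definition}

The conditions on $P$ are constructible, so admissibility is preserved by extensions of $k$. Condition (a) gives
\begin{equation}
\label{h0}
h^0(N+P)\le n+c\le2n.
\end{equation}

\begin{lemma}
\label{lVertical}
Let $N$ be admissible.
\begin{enumerate}
\item For general $\mathfrak w\in\Pic^0(C)$ and all $0\le B\le Z$, one has
$$
\chi\big(\varpi_*\cO_Y(N-B+\pi^*\mathfrak w)\big)\le n.
$$
\item For general $\mathfrak u\in\Pic^0(D)$, one has $R^1\pi_*\cO_Y(N+\varpi^*\mathfrak u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many divisors $0\le B\le Z$. By generic flatness we may assume that, for each of them, the formation of $\varpi_*\cO_Y(N-B+\pi^*\mathfrak w)$ commutes with base change on $\Pic^0(C)$ near $\mathfrak w$. Local sections of these direct images then extend to every first order deformation of $\mathfrak w$.

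Put $L:=\cO_Y(N-B+\pi^*\mathfrak w)$. Let $B'$ be the largest effective divisor supported on fibres of $\varpi$ such that $L':=L(-B')$ satisfies $\varpi_*L'=\varpi_*L$. By the global generation in (b), we have $B+B'\le Z$. Near any $y\in D$ there is a section $\sigma$ of $\varpi_*L'$ which vanishes on no component of $G_y$. Its zero scheme is finite over a neighbourhood of $y$. Hence multiplication by $\sigma$,
$$
H^1(C,\cO_C)\otimes\cO_D=R^1\varpi_*\cO_Y\longrightarrow R^1\varpi_*L',
$$
is surjective near $y$. The image of $\xi\in H^1(C,\cO_C)$ is the obstruction to extending $\sigma$ in the direction $\xi$, and so it is zero. Thus $R^1\varpi_*L'=0$, and (c) gives $\chi(\varpi_*L)=\chi(N-B-B')\le n$. This proves (1).

The same argument for the other projection gives $\chi\big(\pi_*\cO_Y(N+\varpi^*\mathfrak u)\big)\le n=\chi(N)$. Therefore $R^1\pi_*\cO_Y(N+\varpi^*\mathfrak u)$ has non-positive Euler characteristic. It is a torsion sheaf because $NF\ge2g_D$, so it vanishes.
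\end{proof}

Let $\Omega$ now be an algebraic closure of $k(D^{2m+1})$, with tautological points $y_1,\dots,y_{2m+1}\in D(\Omega)$. Let $(\ell,\mathfrak d)$ be one of the two pairs
\begin{equation}
\label{Pairs}
\big(m,\,-my_0\big),\qquad\big(m+1,\,my_0-y_1-\dots-y_{2m+1}\big).
\end{equation}
For any subset $S\subseteq\{1,\dots,2m+1\}$ define on $Y_\Omega$ the divisor
$$
N_S:=N+\varpi^*\Big(\mathfrak d+\sum_{i\in S}y_i\Big).
$$
The divisor in brackets has degree $|S|-\ell$. Denote by $W_S$ the generic fibre of $\pi_*\cO_Y(N_S)$. These are spaces of rational functions, increasing with $S$. The next inequality is the heart of the paper.

\begin{proposition}
\label{pKey}
Let $N$ be admissible and let $m$ be sufficiently large. Then every subsystem $A$ of the system formed by the bundles $\pi_*\cO_Y(N_I)$ and $\pi_*\cO_Y(N_J)$ satisfies
$$
\sum_{|S|=\ell}\chi(\cA_S)\le n\,\tau(A).
$$
\end{proposition}
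\begin{proof}
The difference of the two sides is supermodular in $A$, and it is bounded above by \eqref{h0}. We may assume that $A$ is its largest maximizer. Every permutation of the $y_i$ is induced by a $k$-automorphism of $\Omega$ and fixes $\mathfrak d$. By Lemma \ref{lLargest}, such an automorphism permutes the spaces $A_S$ accordingly. We refer to this as the {\sl symmetry} of $A$. It shows that
$$
t:=\dim A_J-\dim A_I\ge0\qquad\text{and}\qquad\chi:=\chi(\cA_S)\quad(|S|=\ell)
$$
do not depend on the subsets. We must prove that $\chi\le nt$.

If $t=0$, all the spaces $A_I,A_J$ coincide. They lie in $\bigcap_IW_I=W_\emptyset$, which is zero once $m>NF$. So $\chi=0$. If $t\ge2$, the inequality follows from \eqref{h0}. It remains to exclude the case
$$
t=1,\qquad\chi>n.
$$

\smallskip
{\it Step 1: the subsystem is cut out by fixed conditions along $Z$.}
Let $W'_S\subseteq W_S$ be the generic fibre of $\pi_*\cO_Y(N_S-Z)$. Since $(N-Z)F\ge2g_D$, adding an element to $S$ increases $\dim W'_S$ by exactly one whenever $|S|\ge\ell-1$.

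Let $|S|=\ell$. By \eqref{h0} and $\chi>n$, the space $H^0(C,\cA_S)$ has codimension less than $c$ in $H^0(N_S)$. So its intersection $U$ with $H^0(N_S-Z)$ has codimension less than $c$ in $H^0(N_S-Z)$. Suppose that $W'_S\not\subseteq A_S$. Then $U$ restricts to a proper subspace of $H^0\big(F_x,\cO_{F_x}(N_S-Z)\big)$ for general $x$. But by (b), $H^0(N_S-Z)$ surjects onto the direct sum of these spaces over $c$ general points $x$. This forces the codimension of $U$ to be at least $c$, a contradiction. Hence $W'_S\subseteq A_S$.

The same inclusion holds for the subsets of the other size. If $\ell=m$, this is because $W'_J=\sum_{I\subset J}W'_I$. If $\ell=m+1$ and $I\subset J$, then $W'_J\not\subseteq W_I$, so $A_J\cap W_I$ is a proper subspace of $A_J$. As $t=1$ it equals $A_I$, which therefore contains $W'_I$.

The curves $G_{y_i}$, $i\ge1$, do not meet $Z$ on the generic fibre of $\pi$. Thus restriction to $Z$ embeds all the quotients $W_S/W'_S$ in one vector space, compatibly with the inclusions. The subspaces $A_I/W'_I\subseteq A_J/W'_J$ have equal dimensions. By connectedness they are all equal to a single subspace $\overline A$.

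\smallskip
{\it Step 2: base loci.}
For $|S|=\ell$, write the image of $\pi^*\cA_S\to\cO_Y(N_S)$ as $\cI_S(N_S-B)$, where $B$ is effective and $\cI_S$ is the ideal of a finite scheme. Step 1 and (b) give $B\le Z$. In particular $B$ is defined over $k$, and by symmetry it is independent of $S$.

Every subsheaf of $\cA_S$ has Euler characteristic at most $2n$, and $\chi(\cA_S)>0$. Hence every non-zero quotient bundle of $\cA_S$ has slope greater than $-2n$. It follows that $\cA_S(bx_0)$ is globally generated for $b:=2n+2g_C$, and so is $\cI_S(N_S-B+bF)$. The scheme defined by $\cI_S$ thus has at most $(N-B+bF)^2$ points. We take $m$ larger than these numbers for all $0\le B\le Z$. Then some $G_{y_i}$ with $i\in S$ avoids this scheme, and by symmetry all of them do. Since $\pi$ maps $G_{y_i}$ isomorphically onto $C$, the restriction
\begin{equation}
\label{Restriction}
\cA_S\longrightarrow\pi_*\cO_{G_{y_i}}(N_S-B)
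\end{equation}
is surjective for every $i\in S$. Its target is a line bundle with Euler characteristic
$$
\varepsilon:=(N-B)G+1-g_C.
$$

\smallskip
{\it Step 3: adding all the points.}
For $|T|\ge\ell$ define
$$
\mathcal B_T:=\sum_{S\subseteq T,\ |S|=\ell}\cA_S\ \subseteq\ \pi_*\cO_Y(N_T-B).
$$
The generic fibre of $\mathcal B_T$ restricts into $\overline A$ along $Z$. Writing $a:=\rk\cA_S$ for $|S|=\ell$, we obtain
$$
\rk\mathcal B_T\le\dim\overline A+\dim W'_T=a+|T|-\ell.
$$
Let $i\notin T$ and $T':=T\cup\{i\}$. The restriction $\mathcal B_{T'}\to\pi_*\cO_{G_{y_i}}(N_{T'}-B)$ kills $\mathcal B_T$. It is surjective, by \eqref{Restriction} applied to a subset $S\subseteq T'$ containing $i$. By induction on $|T|$ the bound on the rank is an equality, so $\mathcal B_T$ has finite colength in the kernel. Therefore $\chi(\mathcal B_{T'})\ge\chi(\mathcal B_T)+\varepsilon$. For $T=\{1,\dots,2m+1\}$ this yields
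\begin{equation}
\label{Lower}
\chi(\mathcal B_T)\ge\chi+(2m+1-\ell)\varepsilon.
\end{equation}

We estimate the same number through the other projection. Fix $\mathfrak w$ as in Lemma \ref{lVertical}, independently of $m$, and put $\cE_B:=\varpi_*\cO_Y(N-B+\pi^*\mathfrak w)$. This is a bundle of rank $\varepsilon$ on $D$, because $(N-B)G\ge2g_C$. For large $m$, none of the finitely many bundles $\cE_B$ has $H^1$ after a twist of degree at least $m$. Hence
\begin{align*}
\chi(\mathcal B_T)=\chi\big(\mathcal B_T(\mathfrak w)\big)&\le h^0(N_T-B+\pi^*\mathfrak w)\\
&=\chi(\cE_B)+(2m+1-\ell)\varepsilon\le n+(2m+1-\ell)\varepsilon.
\end{align*}
Together with \eqref{Lower} this gives $\chi\le n$, a contradiction.
\end{proof}

We can now describe the complexes. Choose distinct points $x_1,\dots,x_r$ of $C\setminus\{x_0\}$ and distinct points $y_1,\dots,y_{2m+1}$ of $D\setminus\{y_0\}$, whose fibres in $Y$ avoid the exceptional locus. Set
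$$
\Delta_S:=\sum_{i\in S}G_{y_i}-mG.
$$
An {\sl elementary complex} is a complex $\cT=[\cT^0\to\cT^1]$ with
\begin{equation}
\label{Elementary}
\begin{aligned}
\cT^0&=\bigoplus_I\cO_Y(sF+\Delta_I)^{\oplus rd},\\
\cT^1&=\bigoplus_{j=1}^r\Big(\bigoplus_J\cO_{F_{x_j}}(sF+\Delta_J)^{\oplus nd}\oplus\bigoplus_I\cO_{F_{x_j}}(sF+\Delta_I)^{\oplus(s-n)d}\Big),
\end{aligned}
\end{equation}
whose differential is obtained by tensoring the natural maps $\cO_Y(sF+\Delta_I)\to\cO_{F_{x_j}}(sF+\Delta_S)$, for $I\subseteq S$, with constant matrices $\alpha_{j,I,J}$ and $\beta_{j,I}$.

\begin{theorem}
\label{tElementary}
Let $M$ and $M'$ be admissible divisors on $Y$ with $\chi(M)=\chi(M')=n$. Then there is an elementary complex $\cT$ over $k$ such that $\cT(M)$ and $\cT(K_Y-M')$ are acyclic.
\end{theorem}
\begin{proof}
For fixed $m,s,r,d$, the elementary complexes form a family with flat terms over an irreducible $k$-variety, and acyclicity is an open condition. So we may work over $\Omega$, with the tautological points $y_i$. Take $m\ge g_D$ so large that Proposition \ref{pKey} applies to $M$ and $M'$. Each divisor $\pm\Delta_I$ is then the pull-back of a generic point of $\Pic^0(D)$, and Lemma \ref{lVertical} gives
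\begin{equation}
\label{R1}
R^1\pi_*\cO_Y(M+\Delta_I)=R^1\pi_*\cO_Y(M'-\Delta_I)=0.
\end{equation}

Consider first the system $\cV_S:=\pi_*\cO_Y(M+\Delta_S)$. We have $\chi(\cV_I)=n$ and $\rk\cV_J=\rk\cV_I+1$. By Proposition \ref{pKey}, with the first pair in \eqref{Pairs}, this system is $n$-semistable.

Consider next $\cV'_S:=\big(\pi_*\cO_Y(M'-\Delta_S)\big)^\vee\otimes\omega_C$, with the transposes of the inclusions as maps. Here $\chi(\cV'_I)=-n$ and $\rk\cV'_J=\rk\cV'_I-1$, so the equality required for semistability holds. For $N=M'$ and the second pair in \eqref{Pairs}, we have $M'-\Delta_S=N_{S^c}$, where $S^c$ is the complement of $S$. If $A$ is a subsystem of $\cV'$, the annihilators $A^\perp_{S^c}\subseteq W_{S^c}$ of the $A_S$ form a subsystem, and
$$
\chi(\cA^\perp_{I^c})=-\chi(\cV'_I/\cA_I)=n+\chi(\cA_I),\qquad\tau(A^\perp)=\nu+\tau(A).
$$
Proposition \ref{pKey} for $A^\perp$ reads $\nu n+\sum_I\chi(\cA_I)\le n(\nu+\tau(A))$. Thus $\cV'$ is $n$-semistable too.

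By \eqref{R1} and duality for $\pi$,
$$
R\pi_*\cO_Y(M+\Delta_I)=\cV_I,\qquad R\pi_*\cO_Y(K_Y-M'+\Delta_I)=\cV'_I[-1].
$$
The same formulas hold with $J$ in place of $I$ over a dense open subset of $C$. So, for large $s$ and general $x_j$, the hypercohomology of $\cT(M)$ consists of the kernel and the cokernel of the map \eqref{Phi} for $\cV$. That of $\cT(K_Y-M')$ consists of the kernel and the cokernel of the map \eqref{Phi} for $\cV'$, with the same points and matrices. By Proposition \ref{pTheta} there are common values of $s,r,d$ for which each of the two maps is bijective on a dense open subset of the parameter space. These two subsets meet.
\end{proof}

\section{Lifting Frobenius direct images}
\label{sLift}
We now show that the Frobenius direct images of suitable twists of an elementary complex lift to characteristic zero.

Let $k=\overline{\mathbb F}_p$ and let $\Lambda$ be its ring of Witt vectors. Let $\cC,\cD$ be smooth projective curves over $\Lambda$, and let $f\colon\cY\to\cC\times_\Lambda\cD$ be a composition of blow-ups along sections. The special fibres are denoted by $C$, $D$ and $Y$. Fix $q=p^e$ and write $\Fr$ for the $e$-th iterate of the absolute Frobenius morphism.

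We consider line bundles on $Y$ of the form
\begin{equation}
\label{Form}
L=f^*\big(L_0^{\otimes q}\otimes(L_1\boxtimes L_2)\big)\otimes\cO_Y(E).
\end{equation}
Here $L_0$ is the reduction of a line bundle $\cL_0$ on $\cC\times_\Lambda\cD$, the line bundles $L_1$ on $C$ and $L_2$ on $D$ are arbitrary, and $E$ is any exceptional divisor. Away from the exceptional locus, the projection formula gives
\begin{equation}
\label{Away}
\Fr_*L=f^*\big(L_0\otimes(\Fr_*L_1\boxtimes\Fr_*L_2)\big).
\end{equation}
Deformations of vector bundles on curves are unobstructed. By Grothendieck's existence theorem, $\Fr_*L_1$ and $\Fr_*L_2$ lift to vector bundles $\cW_1$ on $\cC$ and $\cW_2$ on $\cD$.

\begin{lemma}
\label{lLift}
The bundle $\Fr_*L$ lifts to a vector bundle $\cG$ on $\cY$ which, away from the exceptional locus, is identified with $f^*\big(\cL_0\otimes(\cW_1\boxtimes\cW_2)\big)$ by an isomorphism lifting \eqref{Away}.
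\end{lemma}
\begin{proof}
We use induction on the number of blow-ups, the case of the product being clear. Let $\cG$ be a lift of $\Fr_*L$ on $\cY$. Let $\psi\colon\cY'\to\cY$ be the blow-up of a section, with exceptional divisor $\cE'$ and special fibre $E'\subset Y'$. Let $L':=\psi^*L\otimes\cO_{Y'}(bE')$ with $b\in\ZZ$. We have to find a lift of $\Fr_*L'$ equal to $\psi^*\cG$ outside $\cE'$.

Choose an affine neighbourhood $\cU$ of the section, with \'etale coordinates $z_1,z_2$ generating its ideal, such that $L$ is trivial on the special fibre $U$. Then $\Fr_*L$ is free on $U$ with basis $z_1^iz_2^j$, $0\le i,j<q$. For rational functions $\phi_{ij}$ we have
$$
\operatorname{ord}_{E'}\Big(\sum_{i,j}\phi_{ij}^qz_1^iz_2^j\Big)=\min_{i,j}\big(q\operatorname{ord}_{E'}(\phi_{ij})+i+j\big).
$$
Indeed, the terms of minimal order have the same value of $i+j$ modulo $q$, hence distinct values of $j$. Their leading coefficients cannot cancel, because the functions $(z_2/z_1)^j$, $0\le j<q$, are linearly independent over $k(E')^q$. Therefore
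\begin{equation}
\label{Toric}
\Fr_*L'=\bigoplus_{i,j}\cO(b_{ij}E')\cdot z_1^iz_2^j,\qquad b_{ij}:=\Big\lfloor\frac{b+i+j}q\Big\rfloor,
\end{equation}
on $\psi^{-1}(U)$, since both sides are locally free and they agree in codimension one. (This is a local case of the splitting of Frobenius direct images on toric varieties \cite{Th}.)

Lift the $z_1^iz_2^j$ to sections $\sigma_{ij}$ of $\cG$ over $\cU$. After shrinking $\cU$ around the closed point of the section they form a basis, and $\cU$ still contains the whole section. Now glue $\psi^*\cG$ on $\cY'\setminus\cE'$ to $\bigoplus_{i,j}\cO(b_{ij}\cE')\cdot\sigma_{ij}$ on $\psi^{-1}(\cU)$. The result is a vector bundle, and by \eqref{Toric} its reduction is $\Fr_*L'$.
\end{proof}

\begin{proposition}
\label{pLift}
Let $\cT$ be an elementary complex on $Y$, and let $\cO_Y(M)$ be of the form \eqref{Form}. Then $\Fr_*\big(\cT(M)\big)$ is the reduction of a complex $[\cK^0\to\cK^1]$ of $\Lambda$-flat coherent sheaves on $\cY$, where $\cK^0$ is a non-zero vector bundle and $\cK^1$ is supported on a relative curve.
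\end{proposition}
\begin{proof}
The line bundle $L:=\cO_Y(M+sF-mG)$ is again of the form \eqref{Form}. Let $\cW_1$, $\cW_2$ and $\cG$ be as above for this $L$. Lift the points $x_j$ and $y_i$ to sections $\tilde x_j$ of $\cC$ and $\tilde y_i$ of $\cD$. By properness, their fibres in $\cY$ avoid the exceptional locus.

The inclusion $\Fr_*L_2\subset\Fr_*(L_2(y_i))$ has colength one. It is thus the elementary transformation given by a line in the fibre of $(\Fr_*L_2)(y_i)$ at $y_i$. Lift this line to a direct summand of $\cW_2(\tilde y_i)\vert_{\tilde y_i}$. Performing the resulting elementary transformations along the disjoint sections $\tilde y_i$, $i\in S$, we get bundles $\cW_{2,S}\supseteq\cW_2$. They lift the bundles $\Fr_*\big(L_2(\sum_{i\in S}y_i)\big)$, together with all the inclusions between them. In the same way, the length one quotient $\Fr_*L_1\to\Fr_*(L_1\vert_{x_j})$ lifts to a quotient $\cW_1\to\cQ_j$, where $\cQ_j$ is a line bundle on $\tilde x_j$.

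Let $\cG_S$ be the vector bundle on $\cY$ which equals $\cG$ outside the fibres over the $\tilde y_i$, and equals $f^*\big(\cL_0\otimes(\cW_1\boxtimes\cW_{2,S})\big)$ outside the exceptional locus. Put
$$
\cQ_{j,S}:=f^*\big(\cL_0\otimes(\cQ_j\boxtimes\cW_{2,S})\big).
$$
This is a vector bundle on the fibre over $\tilde x_j$. For $I\subseteq S$, the natural map $\cG_I\to\cQ_{j,S}$ lifts the direct image under $\Fr$ of
$$
\cO_Y(M+sF+\Delta_I)\longrightarrow\cO_{F_{x_j}}(M+sF+\Delta_S).
$$
The differential of $\Fr_*(\cT(M))$ is a matrix of scalar multiples of these direct images, the scalars being the $q$-th roots of the entries of $\alpha_{j,I,J}$ and $\beta_{j,I}$. Lift the scalars arbitrarily to $\Lambda$. As the complex has only two terms, there is no relation to check.
\end{proof}

\section{Existence of Ulrich sheaves}
\label{sUlrich}
In this last section we prove Theorems A and B. If $H$ is the pull-back of $h$ to a blown-up product $Y$, we need a decomposition $K_Y+qH=M+M'$ into admissible divisors with the same Euler characteristic, with $M$ of the form \eqref{Form}. Both divisors should be close to half of $K_Y+qH$. The first lemma shows how to round this half along the exceptional curves.

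Call an integral curve $\Gamma$ {\sl null} for a nef and big divisor $H$ if $H\Gamma=0$. There are finitely many null curves, and by the Hodge index theorem their intersection matrix is negative definite.

\begin{lemma}
\label{lModel}
Let $X$ be a smooth complex projective surface dominated by a product of curves, and let $h$ be nef and big. There are a composition of blow-ups $f\colon Y\to C\times D$ and a generically finite morphism $\gamma\colon Y\to X$ such that $H:=\gamma^*h$ satisfies
$$
\cO_Y(H)=f^*L_0^{\otimes2}\otimes\cO_Y(E),
$$
with $L_0\in\Pic(C\times D)$ and $E$ exceptional, and there is an exceptional $\QQ$-divisor $v$ with the following properties. Here $K_f$ is the relative canonical divisor of $f$.
\begin{enumerate}
\item $\frac12(K_f+E)+v$ is integral.
\item $vH=0$.
\item $(v+B)^2\le v^2$ for every integral combination $B$ of null curves.
\end{enumerate}
\end{lemma}
\begin{proof}
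Resolve a dominant rational map $C_1\times D_1\dashrightarrow X$, where the curves have positive genus, by a composition of blow-ups $f_1\colon Y_1\to C_1\times D_1$. The maximal abelian \'etale cover of exponent two of such a curve induces the zero map on $H^1(-,\ZZ/2)$ and on $H^2(-,\ZZ/2)$. By the K\"unneth formula, every integral class of degree two on $C_1\times D_1$ becomes divisible by $2$ on the product of these covers. By the Lefschetz $(1,1)$-theorem and the divisibility of $\Pic^0$, every line bundle becomes a square. After this base change we may assume that the pull-back of $h$ to $Y_1$ is the sum of twice a divisor from $C_1\times D_1$ and an exceptional divisor $E_1$.

The exceptional divisors of $Y_1$ form a negative definite unimodular lattice $\EE_1$. Let $\pr$ be the orthogonal projection onto the $\QQ$-span of the exceptional null curves. Choose $v_1$ in the coset $\frac12(K_{f_1}+E_1)+\EE_1$ so that $(\pr v_1)^2$ is as large as possible. Then $-v_1$ lies in the same coset and is also a maximizer.

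Let $C\to C_1$ and $D\to D_1$ be double covers branched over non-empty sets of general points, and let $Y$ be the pull-back of $Y_1$ to $C\times D$. The cover is \'etale over the blown-up points, so $f\colon Y\to C\times D$ is a composition of blow-ups. Its exceptional lattice $\EE$ is an orthogonal sum of four copies of $\EE_1$, permuted simply transitively by the group generated by the two covering involutions $\iota$ and $\iota'$. We keep the notation $\pr$ for the corresponding projection on $Y$. View $v_1$ in one of the copies and set
$$
v:=(1-\iota)(1-\iota')v_1.
$$
Then (1) holds, and $v$ maximizes $(\pr(\cdot))^2$ on $v+\EE$. Moreover $v$ is orthogonal to every class fixed by $\iota$ or by $\iota'$. This gives (2).

Let $\Gamma$ be a null curve of $Y$ which is not exceptional. It dominates one of the factors, say $C$, so it contains a point fixed by $\iota$. Its image $\Gamma_1$ is one of the finitely many null curves of $Y_1$. Since the branch points are general, the preimage of $\Gamma_1$ in $Y$ is smooth at that point. Hence $\iota\Gamma=\Gamma$. Consequently $\Gamma-\pr\Gamma$ is fixed by $\iota$ and is orthogonal to $v$.

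It follows that, for $B$ as in (3), the class $B-\pr B$ is orthogonal to $v$, and hence to $v-\pr v$. Thus
$$
(v+B)^2=(v-\pr v)^2+(B-\pr B)^2+(\pr v+\pr B)^2.
$$
The middle term is non-positive, because $B-\pr B$ is a combination of null curves. As $\EE$ is unimodular, some $B'\in\EE$ has the same degree as $B$ on every exceptional curve. Then $\pr B=\pr B'$, so the last term is at most $(\pr v)^2$. This proves (3).
\end{proof}

\begin{lemma}
\label{lAdmissible}
Let $Y\to C\times D$ be a composition of blow-ups over any algebraically closed field. Let $H$ be a divisor and $Z_0$ an effective divisor, possibly zero. Assume that $H$ has degree zero on each component of $Z_0$, and that $A:=aH-Z_0$ is ample for some $a>0$. Let $N_1$ be a divisor with $\chi(N_1-B)\le\chi(N_1)$ for every divisor $B$ supported on $Z_0$. Then $N:=N_1+tH$ is admissible for all large $t$.
\end{lemma}
\begin{proof}
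The equality $aH=A+Z_0$ shows that $H$ is nef and big, so $\chi(N)$ tends to infinity with $t$. We use Fujita's vanishing theorem \cite{Fu}, combined with Castelnuovo--Mumford regularity, in the following form. Given a divisor $N'$, if $j$ is large, then for every nef divisor $Q$ the divisor $N'+jA+Q$ is globally generated and has no higher cohomology. For $t\ge ja$ and numerically trivial $P$, we have
$$
N-jZ_0+P=N_1+jA+Q,\qquad\text{with } Q:=(t-ja)H+P\ \text{ nef}.
$$

Applying this with $N'=N_1$ gives an integer $j_1$ such that
$$
h^1(N+P)\le h^1\big(\cO_{j_1Z_0}(N+P)\big)\qquad\text{for }t\ge j_1a.
$$
The sheaf on the right has a filtration by line bundles on the components of $Z_0$, whose degrees are independent of $t$ and $P$. Hence its $h^1$ is bounded by a constant $c$. This gives condition (a) of Definition \ref{dAdmissible}.

Next apply it with $N'=N_1$ and $N'=N_1-cF$. For a large $j$, the divisor $Z:=jZ_0$ satisfies (b) for all $t\ge ja$. Finally (c) holds because $HB=0$ implies $\chi(N-B)-\chi(N)=\chi(N_1-B)-\chi(N_1)$.
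\end{proof}

\begin{theorem}
\label{tComplex}
Let $X$ be a smooth complex projective surface dominated by a product of curves, and let $h$ be nef and big. There is a bounded complex $\cK$ of coherent sheaves on $X$, with $\cH^0(\cK)$ of positive rank, such that $\cK$ and $\cK(-h)$ are acyclic.
\end{theorem}
\begin{proof}
Take $Y,\gamma,H,L_0,E,v$ as in Lemma \ref{lModel}. By negative definiteness there is an effective divisor $Z_0$, supported on the null curves, with negative degree on each of them. (If there are none, $Z_0=0$.) By Kodaira's lemma and the Nakai criterion, $aH-Z_0$ is ample for large $a$.

Choose theta characteristics $\kappa_C$ and $\kappa_D$. For odd $q$ define divisors $M_q$ and $M'_q$ by
$$
\cO_Y(M_q)=f^*\big(L_0^{\otimes q}\otimes(\kappa_C\boxtimes\kappa_D)\big)\otimes\cO_Y\big(\tfrac12(K_f+qE)+v\big),\qquad M'_q=K_Y+qH-M_q.
$$
They are linearly equivalent to $M_1+\frac{q-1}2H$ and $M'_1+\frac{q-1}2H$, and numerically equivalent to $\frac12(K_Y+qH)\pm v$. For $B$ supported on $Z_0$, the Riemann--Roch theorem and $vH=0$ give
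$$
\chi(M_q-B)=\chi(\cO_Y)+\frac{q^2H^2-K_Y^2}8+\frac{(v-B)^2}2.
$$
The same formula with $(v+B)^2$ holds for $M'_q$. By Lemma \ref{lModel}\,(3),
\begin{equation}
\label{Euler}
\chi(M_q)=\chi(M'_q),\qquad\chi(M_q-B)\le\chi(M_q),\qquad\chi(M'_q-B)\le\chi(M'_q).
\end{equation}

Choose a finitely generated subring $R\subset\CC$, smooth over $\ZZ$, over which the curves, the centres of the blow-ups, the line bundles and the components of $Z_0$ are defined. Shrinking $\operatorname{Spec}R$, we may assume that the curves are smooth over $R$, that the components of $Z_0$ are flat with distinct geometrically integral fibres, and that $aH-Z_0$ is relatively ample.

Take a point $R\to k=\overline{\mathbb F}_p$ with $p$ odd, and \'etale coordinates of $R$ over $\ZZ$ at this point. Lift their values to algebraically independent elements of the Witt ring $\Lambda$. By Hensel's lemma the point lifts to an injective homomorphism $R\to\Lambda$. Since $\Lambda$ has the cardinality of the continuum, the inclusion $R\subset\CC$ extends to an embedding $\Lambda\subset\CC$. We thus obtain $\cY\to\cC\times_\Lambda\cD$ as in Section \ref{sLift}, with $\cY\otimes_\Lambda\CC=Y$. Call its special fibre $Y_k$, and keep the same letters for the divisors on $\cY$ and on $Y_k$.

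The relations \eqref{Euler} hold on $Y_k$. By Lemma \ref{lAdmissible}, $M_q$ and $M'_q$ are admissible on $Y_k$ for a large power $q$ of $p$. Since $K_Y-M'_q=M_q-qH$, Theorem \ref{tElementary} provides an elementary complex $\cT$ on $Y_k$ for which $\cT(M_q)$ and $\cT(M_q-qH)$ are acyclic. As $\Fr$ is finite and $\Fr^*H=qH$, the complexes
$$
\Fr_*\big(\cT(M_q)\big)\qquad\text{and}\qquad\Fr_*\big(\cT(M_q)\big)(-H)=\Fr_*\big(\cT(M_q-qH)\big)
$$
are acyclic.

Let $\cK_\Lambda$ be the lift of $\Fr_*(\cT(M_q))$ given by Proposition \ref{pLift}. Its terms are flat over $\Lambda$. Hence $R\Gamma(\cY,\cK_\Lambda)$ and $R\Gamma(\cY,\cK_\Lambda(-H))$ are perfect complexes of $\Lambda$-modules whose derived reductions vanish. By Nakayama's lemma they are zero. So $\cK_Y:=\cK_\Lambda\otimes_\Lambda\CC$ and $\cK_Y(-H)$ are acyclic on $Y$. On a dense open subset, $\cK_Y$ is a non-zero vector bundle in degree zero. Since $\gamma$ is generically finite, $\cK:=R\gamma_*\cK_Y$ has the required properties.
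\end{proof}

\begin{theorem}
\label{tUlrich}
Let $X\subseteq\bP^N$ be an integral complex projective surface dominated by a product of curves. Then $X$ supports an Ulrich sheaf, which is locally free if $X$ is smooth.
\end{theorem}
\begin{proof}
Apply Theorem \ref{tComplex} to a desingularization of $X$ and the pull-back of $h$, and take the derived direct image. We obtain a complex $\cK$ on $X$ such that $\cH^0(\cK)$ has positive rank and $\cK$, $\cK(-h)$ are acyclic.

Let $\phi\colon X\to\bP^2$ be a finite linear projection. Then $\phi_*\cK$ is right orthogonal to $\cO_{\bP^2}$ and $\cO_{\bP^2}(1)$. The exceptional collection $\cO_{\bP^2}(-1),\cO_{\bP^2},\cO_{\bP^2}(1)$ is full by Beilinson's theorem \cite{Bei}, so $\phi_*\cK$ is a direct sum of shifts of $\cO_{\bP^2}(-1)$. Since $\phi_*$ is exact, the sheaf $\cF:=\cH^0(\cK)(h)$ has trivial direct image on $\bP^2$. Therefore $\cF(-h)$ and $\cF(-2h)$ have no cohomology, and $\cF$ is Ulrich. It is Cohen--Macaulay because $\phi_*\cF$ is free, so it is locally free when $X$ is smooth.
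\end{proof}

We close with the standard consequences of the existence of an Ulrich sheaf. The second one fails for some complex surfaces by \cite{An2}.

\begin{corollary}
Let $X\subseteq\bP^N$ be as in Theorem \ref{tUlrich}.
\begin{enumerate}
\item A power of the Cayley--Chow form of $X$ is the determinant of a matrix of linear forms in the Pl\"ucker coordinates.
\item The homogeneous coordinate ring of $X$ has a non-zero graded maximal Cohen--Macaulay module, which can be chosen with a linear resolution over the polynomial ring.
\item The cone of cohomology tables of coherent sheaves on $(X,\cO_X(h))$ is the same as for $(\bP^2,\cO_{\bP^2}(1))$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem \ref{tUlrich} with \cite{ES03}, Theorem 0.3 and Proposition 2.1, for (1) and (2), and with \cite{ES11}, Theorem 4.2, for (3).
\end{proof}

\end{document}
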